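# The Optimal Sample Complexity of Rare Event Detection in Hierarchical Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** One anomalous process is hidden among $M$ processes at the leaves of a binary tree, and noisy aggregated samples can be drawn from any node. Wang, Cohen and Zhao showed that the search costs $O(\log M)$ samples when every level is informative. We determine the cost up to absolute constant factors for every observation model. We then prove a closed-form lower bound in terms of the Kullback–Leibler divergences of the levels. A random walk that may skip levels attains this bound, including its leading constant, when individual samples are weak. In particular, if every level has divergence $D$, then $(\frac32+2\ln 2)/D$ samples per level are necessary. For binary symmetric noise of any strength, two more samples per level suffice. For observations that decay to pure noise, we obtain the exact asymptotic Bayes risk, jointly in $M$ and the sampling cost.

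***Index Terms*:** Active hypothesis testing, anomaly detection, hierarchical search, CUSUM, posterior matching.

## I. Introduction

### A. Searching a Hierarchy

A monitor looking for one abnormal data stream can often measure aggregates of streams, such as all traffic that shares an address prefix. The aggregates form a tree. A large aggregate tests many streams at once, but it usually carries a fainter signal.

Wang, Cohen and Zhao [1] proposed the information-directed random walk (IRW) for this problem. Suppose that each sample costs $c$ and that all levels are informative. Their main theorem bounds the Bayes risk of IRW by
$$cB\log_2M+\frac{c\ln\big((\log_2M)/c\big)}{D(g_0\|f_0)}+O(c),\tag{1}$$
where $g_0$ and $f_0$ are the anomalous and normal leaf distributions and $B$ is an unspecified constant. They also give upper bounds for two Bernoulli models that decay to pure noise. This leaves open both the best value of $B$ and the correct replacement for $\log_2M$ in a general model.

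### B. Results

Theorem 1 gives the correct order for every model. The informativeness and light-tail assumptions are removed, and the upper and lower bounds on the search term differ by an absolute factor.

The leading constant is governed by
$$\Psi=\int_{1/M}^{1/2}\frac{d\ln x}{\max_l D_l\,2^lx\,(1-2^lx)},\tag{2}$$
where $D_l$ is the larger of the two Kullback–Leibler (KL) divergences on level $l$. Theorem 2 shows that $\Psi$ is a lower bound on the search term for all distributions. Theorem 3 shows that it is attained when samples are weak, for any dependence of $D_l$ on $l$. Theorem 4 treats level-independent models. For binary symmetric noise it determines the best $B$ to within an additive $2$.

### C. Related Work

The problem belongs to the theory of sequential design begun by Chernoff [3]; see also [4]. Backtracking walks for noisy search appear in [5], and IRW is extended to composite hypotheses in [6].

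The closest result is due to Chiu and Javidi [2]. Under binary symmetric noise with crossover probability $p$, their hierarchical posterior matching rule (hiePM) achieves the rate $I(1/3,p)$, the mutual information for a Bernoulli$(1/3)$ input. This improves on IRW. The converse used there is the capacity $I(1/2,p)$, and the ratio of the two rates tends to $9/8$ as the noise grows. Theorems 2 and 4 close this gap. Capacity is attainable with richer queries, such as comparisons [7], [8].

When only leaves can be sampled and observations are Brownian, the problem is that of Posner and Rumsey [9]. Simchi, Kochman and Sabag [10] recently solved it for the uniform prior, and for three identical channels with any prior. Our converse uses a related three-hypothesis value function with unequal sampling costs. We combine copies of it in the inclusion–exclusion pattern of the Bethe entropy.

Our local test is one cycle of Page's CUSUM procedure [11], which was applied to unstructured search in [12]. The partition into half trees used in Appendix B comes from [1], where it serves the upper bound.

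## II. Problem Formulation

Let $n=\log_2M\ge1$. The leaves are on level $0$ and the root is on level $n$. One leaf, chosen uniformly, is the target. A sample from a level-$l$ node has density $g_l$ if the node contains the target and $f_l$ otherwise. Samples are independent given the target. The root carries no information, so $l$ ranges over $0,\dots,n-1$. We assume $f_0\ne g_0$.

A strategy $\Gamma$, possibly randomized, selects nodes sequentially, stops, and declares a leaf. Let $P_e$ be its error probability, $Q$ its expected number of samples, and $R=P_e+cQ$ its Bayes risk. Put
$$R^*=\inf_\Gamma R(\Gamma),\qquad Q^*(\varepsilon)=\inf\{Q(\Gamma):P_e(\Gamma)\le\varepsilon\},\qquad 0<\varepsilon<\tfrac12 .$$
The quality of level $l$ is measured by
$$H_l=1-\int\sqrt{f_lg_l},\qquad D_l=\max\{D(g_l\|f_l),D(f_l\|g_l)\}.$$

Write $D_*=D(g_0\|f_0)$. Let $T(z)$ be the expected number of samples from $g_0$ needed for the sum of $\ln(g_0/f_0)$ to reach $z$. If $D_*<\infty$, the elementary renewal theorem gives $T(z)\sim z/D_*$. If the summands also have finite variance, then $T(z)\le z/D_*+O(1)$ [13].

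With $\operatorname{logit}q=\ln\frac q{1-q}$, define
$$G(q)=(2q-1)\operatorname{logit}q,\qquad F(q)=\operatorname{logit}q+2-\frac1q,\qquad \kappa=F(\tfrac23)-F(\tfrac13)=\tfrac32+2\ln2 .$$
Then $G(q)=G(1-q)$, $G''(q)=q^{-2}(1-q)^{-2}$, $F'(q)=q^{-2}(1-q)^{-1}$, and $F(\frac12)=0$.

For a profile $\mathbf d=(d_l)$ with $d_0>0$ and $d_l\ge0$, let
$$j_{\mathbf d}(x)=\max_l\,2^ld_l(1-2^lx),\qquad \Psi(\mathbf d)=\int_{1/M}^{1/2}\frac{dx}{x^2j_{\mathbf d}(x)}.\tag{3}$$
Thus (2) is $\Psi=\Psi(\mathbf D)$. The function $j_{\mathbf d}$ is positive and decreasing on $(0,1)$. For $l<l'$, the ratio $(1-2^{l'}x)/(1-2^lx)$ decreases strictly on $(0,2^{-l})$. Hence:

**(M)** If $l$ is a maximizer in (3) at $x$, and $l'$ is a maximizer at $x'>x$, then $l'\le l$.

## III. A Random Walk with Edge Lengths

The policy has three parameters: a profile $\mathbf d$, a step $\Delta\in(0,1]$, and an error bound $\varepsilon$.

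**Choosing the levels.** Start at $x=1/M$ and pick a maximizer $l$ in (3). If $l\ge1$, increase $x$ until $\operatorname{logit}(2^lx)$ has grown by $\Delta$, and repeat. If $l=0$, increase $x$ to $2/(2+\varepsilon)$ and finish.

By (M), the chosen levels do not increase. A level $l\ge1$ is chosen only finitely often, because its term in (3) would tend to zero while $j_{\mathbf d}\ge d_0/2$. After merging consecutive steps on the same level, we have
$$n=l_0>l_1>\dots>l_r=0,\qquad 1/M=x_0<x_1<\dots<x_r=2/(2+\varepsilon).$$
Set
$$a_i=2^{l_i}x_{i-1},\qquad b_i=2^{l_i}x_i,\qquad h_i=\operatorname{logit}b_i-\operatorname{logit}a_i .$$
Then $h_i\ge\Delta$, $a_r\le\frac12$ and $h_r\ge\ln4$. During a step with $l\ge 1$, the factor $1-2^lx$ shrinks by a factor of at most $e^{\Delta}$. During the last step, level $0$ remains a maximizer. Therefore
$$\frac{F(b_i)-F(a_i)}{d_{l_i}}\le e^\Delta\int_{x_{i-1}}^{x_i}\frac{dx}{x^2j_{\mathbf d}(x)}.\tag{4}$$

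Keep only the levels $l_0,\dots,l_r$. Join each node on level $l_i$ to its ancestor on level $l_{i-1}$ by an edge of length $h_i$.

**The local test.** To test a move from $v$ to a neighbor $u$ across an edge of length $h$, sample the lower of the two nodes. Accumulate $\ln(g_l/f_l)$ for a downward move and $\ln(f_l/g_l)$ for an upward move. The test ends with a move when the sum is at least $h$. It ends without a move when the sum is at most $0$. Let $\alpha(v,u)>0$ be the probability of a move when that move leads toward the target.

**The walk.** Start at the root. At $v$, choose a neighbor $u$ with probability proportional to
$$\rho(v,u)=\frac1{\alpha(v,u)(1-e^{-h})}$$
and run the local test. Repeat until a leaf is reached, and declare that leaf.

The lengths and probabilities are computed offline. Online, the policy stores one directed edge and one sum.

## IV. Performance Analysis

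### A. Structure of the Analysis

The selection probabilities make the normalized number of tests at a node decay exponentially with its distance from the path to the target. Summing over a level gives the left side of (4). These upper bounds hold for each target separately, and hence for every prior.

For the sharp converse, we construct a function of the posterior that gains at most one unit per sample in expectation, whichever node is sampled. Its total gain during a successful search is $\Psi$ plus the cost of confirming the target.

### B. Arbitrary Observation Models

Define
$$W=\sum_{k=0}^{n-1}\ \min_{0\le l\le k}\frac{2^{k-l}}{H_l}.$$

**Theorem 1.** *For every model, every $M$ and every $\varepsilon$,*
$$\frac{(1-2\varepsilon)^2}{16}\,W\le Q^*(\varepsilon)\le 61\,W+T\!\left(\ln\tfrac1\varepsilon\right).\tag{5}$$
*The walk $\Gamma$ with $\mathbf d=\mathbf H$ and $\Delta=1$ attains the upper bound.*

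*Suppose also that $D(g_l\|f_l)\le D_*$ and $D(f_l\|g_l)\le nD_*/2$ for all $l$, and that $\ln(g_0/f_0)$ has finite variance under $g_0$. Then, for $\varepsilon=c<1/(2W)$,*
$$\frac W{32}-O(1)\le\frac{R^*}c-\frac{\ln(1/c)}{D_*}\le\frac{R(\Gamma)}c-\frac{\ln(1/c)}{D_*}\le61\,W+O(1),\tag{6}$$
*where the $O(1)$ terms depend only on $(f_0,g_0)$.*

*Proof:* See Appendix B.

The divergence conditions for (6) hold for large $M$ whenever the leaf divergences are finite and aggregation does not increase them.

For fixed $\varepsilon$, the complexity is logarithmic if and only if $W=O(n)$. For a fixed sequence of levels, it is $o(M)$ if and only if $\sup_l2^lH_l=\infty$.

The proof of (1) uses local tests of bounded size. This forces $H_l$ to be bounded below, so $W=O(n)$ in that setting. A lower bound on the KL divergences alone does not have this effect. For example, erase a level-$l$ sample with probability $1-2^{-l}$, and otherwise use a binary symmetric channel of divergence $2^l$. All divergences equal $1$, but $W\ge M-1$.

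**Theorem 2.** *If every $D_l$ is finite, then for every $M$ and $\varepsilon$,*
$$Q^*(\varepsilon)\ge(1-2\varepsilon)\left[\Psi+\frac1{D_0}\ln\frac{1-\varepsilon}\varepsilon\right].\tag{7}$$
*If $c\Psi\le\frac18$, then $R^*\ge c\Psi+c\ln(1/c)/D_0-O(c)$, with a constant depending only on $D_0$.*

*Proof:* See Appendix C.

For $M=2$, (7) is Wald's bound [14]. If $D_l=D$ for all $l$, adjacent levels tie in (3) at $2^lx=\frac23$, which gives
$$\Psi=\kappa(n-1)/D.\tag{8}$$

### C. Weak Observations and Decay to Pure Noise

For $0<\eta\le\frac12$, call level $l$ *$\eta$-weak* if some statistic of a level-$l$ sample has log-likelihood ratio bounded by $\eta$ in absolute value, and has both divergences at least $(1-\eta)D_l$.

As their divergences tend to zero, the following pairs are $o(1)$-weak: symmetric Bernoulli pairs, Gaussian shifts, and Poisson pairs with growing means. For the last two, quantize the standardized sample on a fine finite grid. The quantized log-likelihood ratio tends to zero uniformly. The retained fraction of each divergence tends to the retained fraction of Gaussian Fisher information, which can be made arbitrarily close to one.

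**Theorem 3.** *(a) If every level is $\eta$-weak, then for every $M$ and $\varepsilon$ there is a walk with $P_e\le\varepsilon$ and*
$$Q\le\big(1+O(\sqrt\eta)\big)\left[\Psi+\frac{\ln(1/\varepsilon)+2}{D_0}\right].$$
*The implied constant is absolute.*

*(b) Fix a sequence $(f_l,g_l)_{l\ge0}$ with finite divergences and $D_*=D_0$. Suppose that level $l$ is $o(1)$-weak as $l\to\infty$, and that $\limsup_l2^lD_l=\sup_l2^lD_l$, where this value may be infinite. If $M\to\infty$ and $c\Psi\to0$, then suitable walks $\Gamma$ satisfy*
$$R(\Gamma)\sim R^*\sim c\,\Psi+\frac{c\ln(1/c)}{D_*}.$$
*The condition $D_*=D_0$ can be dropped when $\ln(1/c)=o(\Psi)$.*

*Proof:* See Appendix D.

Part (b) allows the low levels to be highly informative. It covers the following models, whose values of $\Psi$ are computed in Appendix D.

1. *Polynomial decay* [1, Theorem 2]. For Bernoulli error rates $\mu_l=\frac12-(\frac12-\mu_0)(l+1)^{-\alpha}$ with $0<\mu_0<\frac12$ and any real $\alpha>0$,
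$$\Psi\sim\frac{\kappa\,(\log_2M)^{2\alpha+1}}{2(2\alpha+1)(1-2\mu_0)^2}.$$

2. *Exponential decay* [1, Theorem 3]. Let $\mu_l=\frac12-(\frac12-\mu_0)\alpha^{-l}$ with $1<\alpha<\sqrt2$. Put $s=\frac{4-2\alpha^2}{4-\alpha^2}$ and $k=\lceil\log_2(1/s)\rceil$. Then
$$\Psi\sim\frac{M^{\log_2\alpha^2}}{2(1-2\mu_0)^2\alpha^{2k}}\left[F(s)-F(2^{-k})+\frac{F(s)-F(s/2)}{\alpha^2-1}\right].$$
When $\alpha^2>\frac43$, the walk skips the children of the root. When $\alpha\ge\sqrt2$, Theorem 1 shows that the complexity is linear in $M$.

3. *Poisson heavy hitters.* Suppose that normal counts have mean $\lambda$, the target has mean $\lambda+\theta$ with $\theta>0$, and nodes report sums. Then $\Psi\sim2\lambda M/\theta^2$.

### D. Equally Informative Levels

The hiePM rule [2] samples a node whose posterior probability is closest to $\frac12$. It stops when some leaf has posterior probability at least $1-\varepsilon$. Let $\chi(\eta)=\eta\coth(\eta/2)-2$. This function is increasing and is $O(\eta^2)$ near zero.

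**Theorem 4.** *Suppose that $(f_l,g_l)=(f,g)$ for all $l$ and that $|\ln(g/f)|\le\eta$, where $\eta$ is arbitrary. Let $d$ be the smaller of the two divergences. Then hiePM has $P_e\le\varepsilon$ and*
$$Q\le\frac1d\left[\big(\kappa+2\chi(\eta)\big)(n-1)+\ln\frac{1-\varepsilon}\varepsilon+\eta\right].$$
*In particular, for every binary symmetric channel with divergence $D\in(0,\infty)$, and all $M$ and $c<\frac12$ with $c\Psi\le\frac18$,*
$$\frac\kappa D\log_2M-O(1)\le\frac{R^*}c-\frac{\ln(1/c)}D\le\Big(\frac\kappa D+2\Big)\log_2M+O(1),\tag{9}$$
*where the $O(1)$ terms depend only on the channel.*

*Proof:* See Appendix E.

## V. Discussions

For binary symmetric noise with small $D$, capacity and the bound in [2] place the optimal number of samples per level between about $2.773/D$ and $3.119/D$. The true value is asymptotic to $\kappa/D\approx2.886/D$, and hiePM attains it. For crossover probability $0.4$, which is simulated in [1], the earlier interval is about $[34.4,\,38.7]$. Theorems 2 and 4 reduce it to $[35.59,\,36.27]$.

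We do not determine the exact leading constant for a fixed pair that is not weak. For nearly noiseless channels, the interval given by capacity and [2] is narrower than (9). We also treat only one target, and our walk is randomized, whereas IRW is deterministic.

## VI. Conclusion

The cost of searching a hierarchy has order $W$ in every observation model, and its leading term is $\Psi$ when samples are weak. One family of random walks attains both values.

## Appendix A: Analysis of the Walk

Fix a directed edge of length $h$ whose lower node is on level $l$. Let $X$ be an increment of its local test and $N$ the length of the test. Write $\mathbb E$ for expectation when the move leads toward the target, and $\mathbb E'$ otherwise. In the latter case, a change of measure bounds the probability of a move by $e^{-h}\alpha$. Define
$$K^+=\frac{\mathbb EN}\alpha,\quad K^-=\frac{\mathbb E'N}\alpha,\quad \phi_+(h)=h-1+e^{-h},\quad \phi_-(h)=1-(1+h)e^{-h}.$$
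An edge has *price* $w$ if $K^\pm\le w\phi_\pm(h)$ in both directions.

**Lemma 1.** *(a) We have $K^+\le(h+2)/(2H_l)$ and $K^-\le1/H_l$. If $h\ge1$, the edge has price $5/H_l$. Also $T(z)\le(z+2)/(2H_0)$, and $K^+\le T(h)$ for a test into a leaf.*

*(b) If $|X|\le\eta$ and both divergences are at least $d$, the edge has price $e^\eta(1+2\eta/h)^2/d$.*

*Proof:* Let $S_t=X_1+\dots+X_t$. Repeating the test until it produces a move gives the process $Y_0=0$, $Y_{t+1}=(Y_t+X_{t+1})^+$, stopped at the first time $\sigma$ with $Y_\sigma\ge h$. A change of measure gives $\mathbb E'N=\mathbb E\sum_{t<N}e^{-S_t}$. Wald's identity for the repetitions then gives
$$K^+=\mathbb E\sigma,\qquad K^-=\mathbb E\sum_{t<\sigma}e^{-Y_t}.$$

(a) Since $Y_t\ge\max(S_t,0)$, we have $\mathbb Ee^{-Y_t}\le\mathbb Ee^{-S_t/2}=(1-H_l)^t$. This bounds $K^-$.

Next, $\sigma$ is at most the first time at which $S_t\ge h$. The variable $2(1-e^{-X/2})$ is at most $\min(X,2)$ and has mean $2H_l$. Wald's identity therefore bounds the mean passage time by $(h+2)/(2H_l)$.

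Finally, $(h+2)/(2\phi_+(h))$ and $1/\phi_-(h)$ are decreasing, and both are below $5$ at $h=1$.

(b) Since $\mathbb Ee^{-X}=1$,
$$\mathbb E\phi_+(y+X)-\phi_+(y)=\mathbb EX\ge d,\qquad \mathbb E\phi_-(y+X)-\phi_-(y)=-e^{-y}\,\mathbb E'X\ge de^{-y}.$$
Both functions increase on $[0,\infty)$, and $Y_{t+1}+\eta\ge Y_t+\eta+X_{t+1}\ge0$. Also $Y_\sigma\le h+\eta$. Optional stopping applied to $\phi_\pm(Y_t+\eta)$ gives
$$dK^+\le\phi_+(h+2\eta),\qquad de^{-\eta}K^-\le\phi_-(h+2\eta).$$
The claim follows because $\phi_+(y)/y^2=\int_0^1(1-u)e^{-uy}du$ and $\phi_-(y)/y^2=\int_0^1ue^{-uy}du$ are decreasing. ∎

**Lemma 2.** *For every target, the walk errs with probability at most $\varepsilon$. If the edges above level $l_i$ have price $w$, the expected number of samples on that level is at most $w[F(b_i)-F(a_i)]$. The expected number of leaf samples is also at most*
$$T\!\left(\ln\tfrac1\varepsilon\right)+\frac3{a_rH_0}.\tag{10}$$

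*Proof:* The successive positions form a finite absorbing Markov chain. Let $y(v)$ be the expected number of tests begun at $v$, divided by $\sum_u\rho(v,u)$. Put $y=0$ at leaves. The expected number of moves from $v$ to $u$ equals $y(v)/(1-e^{-h})$ if the move leads toward the target. Otherwise it is at most $y(v)e^{-h}/(1-e^{-h})$.

Let $\mathcal P$ be the path from the root to the target. Consider an edge $uv$ with $u$ nearer to the target. Its crossings alternate in direction, so
$$y(v)\le e^{-h}y(u)+(1-e^{-h})\,\mathbf 1\{uv\in\mathcal P\}.$$
Induction up $\mathcal P$, and then away from it, gives $y(v)\le\bar y(v):=e^{-\operatorname{dist}(v,\mathcal P)}$.

We claim that, summing over the nodes $v$ on level $l_i$,
$$\sum_v\bar y(\text{parent of }v)=\frac1{a_i},\qquad \sum_v\bar y(v)=\frac1{b_i}.$$
Start with $b_0=1$. By induction, the first sum is $2^{l_{i-1}-l_i}/b_{i-1}=1/a_i$. The second is then $1+(1/a_i-1)e^{-h_i}=1/b_i$.

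The probability of entering a wrong leaf is consequently at most $(1/b_r-1)/(1-e^{-h_r})\le\varepsilon$.

Tests from $v$ to $u$ use $y(v)K^\pm/(1-e^{-h})$ samples in expectation. We have the identities
$$\phi_++\phi_-=h(1-e^{-h}),\qquad \phi_-+e^{-h}\phi_+=(1-e^{-h})^2 .$$
Thus an edge on $\mathcal P$ costs at most $wh$. An edge off $\mathcal P$ with upper end $u$ costs at most $w\bar y(u)(1-e^{-h})$. The total on level $l_i$ is at most
$$w\left[h_i+\frac1{a_i}-\frac1{b_i}\right]=w[F(b_i)-F(a_i)].$$

At the leaves only downward tests occur. By Lemma 1(a), they cost at most $T(h_r)+2/(a_rH_0)$. Now $h_r\le\ln(1/\varepsilon)+\ln(2/a_r)$, the function $T$ is subadditive, and $T(\ln(2/a_r))\le1/(a_rH_0)$. This proves (10). ∎

## Appendix B: Proof of Theorem 1

**Upper bound.** On $[a_r,\frac12]$ we have $j_{\mathbf H}\le H_0$. Hence
$$\frac1{a_rH_0}\le\frac2{H_0}+\int_{a_r}^{1/2}\frac{dx}{x^2j_{\mathbf H}(x)}.$$
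Together with (4) and Lemmas 1(a) and 2, this gives $Q\le T(\ln\frac1\varepsilon)+5e\,\Psi(\mathbf H)+6/H_0$.

On $[2^{-k-2},2^{-k-1}]$ we have $j_{\mathbf H}\ge\frac12\max_{l\le k}2^lH_l$. Therefore $\Psi(\mathbf H)\le4W$. Since $1/H_0\le W$ and $20e+6<61$, the upper bounds in (5) and (6) follow.

**Lower bound.** Take a strategy with $P_e\le\varepsilon$ and $Q<\infty$. Let $N_k$ count its samples in the subtree rooted at the sibling of the target's level-$k$ ancestor. Let $N_*$ count its samples from nodes containing the target. These sets of nodes are disjoint.

Fix $k$, and let $(i,j)$ be a uniform ordered pair of leaves lying in sibling level-$k$ nodes. Let $B_{ij}$ be the sum of $H_l$ over all samples from nodes that contain $j$ but not $i$, where $l$ is the level sampled. Write $\mathbb E_i$ for expectation when $i$ is the target, and use a bar for averages over the pair. Given $i$, a level-$l$ node of the sibling subtree contains $j$ with probability $2^{l-k}$. Thus
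$$\overline{\mathbb E_iB_{ij}}\le\mathbb EN_k\cdot\max_{l\le k}2^{l-k}H_l.\tag{11}$$

Run the strategy under the uniform prior on $\{i,j\}$, and let $q_t$ be the posterior probability of $i$. Only nodes separating $i$ and $j$ change this martingale. For a node containing $i$, the conditional variance of the step is
$$q^2(1-q)^2\int\frac{(g_l-f_l)^2}{qg_l+(1-q)f_l}\le\min(q,1-q)\int\frac{(g_l-f_l)^2}{g_l+f_l}\le4H_l\min(q,1-q).$$
The other case is symmetric. The minimum is at most the conditional probability that the node misses the target. At the stopping time $\tau$, therefore,
$$\mathbb E(q_\tau-\tfrac12)^2\le2(\mathbb E_iB_{ij}+\mathbb E_jB_{ji}).$$
The error constraint gives $\overline{\mathbb E|q_\tau-\frac12|}\ge\frac12-\varepsilon$. By Jensen's inequality, $\overline{\mathbb E_iB_{ij}}\ge(1-2\varepsilon)^2/16$. Combining this with (11) and summing over $k$ yields
$$\sum_k\mathbb EN_k\ge(1-2\varepsilon)^2W/16,\tag{12}$$
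which proves (5).

For (6), consider the KL divergence between the laws of the stopped record under targets $i$ and $j$. Its average is at most $D_*\mathbb EN_*+\frac n2D_*\mathbb EN_k$. The event that $i$ is declared has average probability at least $1-\varepsilon$ under $i$, and at most $\varepsilon$ under $j$. Data processing and convexity bound the average divergence below by $G(\varepsilon)$. Averaging over $k$ and using (12), we obtain
$$Q^*(\varepsilon)\ge G(\varepsilon)/D_*+(1-2\varepsilon)^2W/32 .$$

**Passing to the Bayes risk.** Suppose that $Q^*(\varepsilon)\ge(1-4\varepsilon)A+G(\varepsilon)/d$ for all $\varepsilon$, and that $cA\le\frac18$. Since $G(\varepsilon)\ge\ln(1/\varepsilon)-2$,
$$R^*\ge cA+\inf_{0<\varepsilon\le1/2}\left\{\frac\varepsilon2+\frac cd\Big(\ln\frac1\varepsilon-2\Big)\right\}\ge cA+\frac cd\Big(\ln\frac d{2c}-1\Big).\tag{13}$$
Strategies with $P_e\ge\frac12$ are covered by the value at $\varepsilon=\frac12$. Taking $A=W/32$ and $d=D_*$ completes the proof. ∎

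## Appendix C: Proof of Theorem 2

Let $G_y$ be the tangent to $G$ at $y$. Differentiation gives
$$G_y(q)=qF(y)+(1-q)F(1-y).\tag{14}$$

### 1. Three hypotheses

Let $\Sigma$ be the open simplex of probability vectors $p=(p_1,p_2,p_3)$, with corners $e_1,e_2,e_3$.

**Lemma 3.** *Let $w_1,w_2,w_3>0$, and let $p^*\in\Sigma$ be such that $w_i/(p_i^*(1-p_i^*))$ does not depend on $i$. There is a function $V\ge0$ on $\Sigma$ such that, for each $i$:*

*(a) $V(p)-w_iG(p_i)$ is concave along every line through $e_i$;*

*(b) $V(p)-w_iG(p_i)\ge-w_iG_{p_i^*}(p_i)$ whenever $p_i\ge p_i^*$, with equality on the segment from $p^*$ to $e_i$.*

*Proof:* Let $\lambda(p)=\min_iw_i/(p_i(1-p_i))$, and let $A_i$ be the set where $i$ attains the minimum. Use the coordinates $a=p_1$ and $\beta=p_2/(1-a)$. The Fisher form $\mathcal I=\sum_idp_i^2/p_i$ becomes
$$\mathcal I=\frac{da^2}{a(1-a)}+\frac{(1-a)\,d\beta^2}{\beta(1-\beta)}.$$
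Rearranging the two inequalities that define $A_1$ gives $A_1=\{\beta\in I,\ a\ge a_0(\beta)\}$. Here $I$ is the open subinterval of $(0,1)$ on which $w_1\beta<w_2$ and $w_1(1-\beta)<w_3$, and
$$a_0(\beta)=\frac{w_1\beta(1-\beta)}{m(\beta)},\qquad m(\beta)=\min\{w_2-w_1\beta^2,\ w_3-w_1(1-\beta)^2\}.$$

Define $\psi$ on $I$ by
$$\psi''(\beta)=\frac{w_1}{a_0(1-a_0)\beta(1-\beta)},\qquad \psi(\beta^*)=\psi'(\beta^*)=0,$$
where $(a^*,\beta^*)$ corresponds to $p^*$. In the affine coordinates of $\Sigma$, the Hessian of $w_1G(a)+(1-a)\psi(\beta)$ is
$$\mathcal Q=\frac{w_1}{a(1-a)}\cdot\frac{da^2}{a(1-a)}+\frac{w_1}{a_0(1-a_0)}\cdot\frac{(1-a)\,d\beta^2}{\beta(1-\beta)}.\tag{15}$$
Use (15) on $A_1$, and the analogous forms on $A_2$ and $A_3$.

At a point of $A_1$ that also lies in another region, $a=a_0$, and so $\mathcal Q=\lambda(p)\mathcal I$. The definitions therefore agree on overlaps. Each is locally Lipschitz on a neighborhood of its region, so $\mathcal Q$ is locally Lipschitz on $\Sigma$.

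Since $\mathcal Q$ is a Hessian inside each region, $\partial_k\mathcal Q_{ij}=\partial_j\mathcal Q_{ik}$ holds almost everywhere, and hence in distributions. Two applications of the Poincaré lemma give $V\in C^2(\Sigma)$ with Hessian $\mathcal Q$. Normalize $V$ and its gradient to vanish at $p^*$. Then $V$ is convex and nonnegative. The interior of $A_1$ is connected and $p^*\in A_1$, so
$$V-w_1G(a)=-w_1G_{a^*}(a)+(1-a)\psi(\beta)\quad\text{on }A_1.\tag{16}$$

The segment $\{\beta=\beta^*,\ a\ge a^*\}$ lies in $A_1$, and (16) gives equality in (b) there. It also gives $\partial_\beta V=0$ there. Convexity along the lines of constant $a$ now proves (b).

For (a), by symmetry it suffices to consider a point of $A_1$. Along a line through $e_1$ we have $d\beta=0$, so $\mathcal Q=w_1G''(a)\,da^2$. Along a line through $e_2$, take the tangent vector $u=p_2(e_2-p)$. It satisfies
$$dp_2=p_2(1-p_2),\qquad da=-ap_2,\qquad d\beta=\beta(1-\beta).$$
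Since $a\ge a_0$,
$$\mathcal Q(u)=w_1\beta^2+m(\beta)\frac{1-a}{1-a_0}\le w_2=w_2G''(p_2)\,dp_2^2 .$$
Lines through $e_3$ are treated in the same way. ∎

### 2. A potential on the tree

For each $l\ge1$, increase $D_l$ until its line in (3) touches $j_{\mathbf D}$ somewhere on $[1/M,\frac12]$. Level $0$ already touches at $\frac12$. This changes neither $\Psi$ nor $D_0$, and each $D_l$ still bounds both divergences on its level.

By (M), there are points $1/M=\xi_n\le\dots\le\xi_0=\frac12$ such that level $l$ is a maximizer on $[\xi_{l+1},\xi_l]$. Put $s_l=2^l\xi_l$ and $w_l=1/D_l$. Since $s_0=s_n/2=\frac12$,
$$\Psi=\sum_{l=0}^{n-1}w_l\big[F(s_l)-F(s_{l+1}/2)\big]=\sum_{l=1}^{n-1}\big[w_lF(s_l)-w_{l-1}F(s_l/2)\big].\tag{17}$$

In the original binary tree, delete the root and join its children by one edge. Give the edge above a level-$l$ node the weight $w_l$. Sampling a node tests which side of this edge contains the target. For a posterior $\pi$, let $q_e$ be the mass on either side of an edge $e$. For a nonleaf vertex $v$, let $p^v$ list the masses of its three branches.

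If $v$ is on level $l$, apply Lemma 3 with weights $(w_l,w_{l-1},w_{l-1})$ and $p^*=(1-s_l,s_l/2,s_l/2)$. Its hypothesis holds because levels $l$ and $l-1$ tie at $\xi_l$. Call the resulting function $V_v$, and define
$$\Phi(\pi)=\sum_ew_eG(q_e)+\sum_v\Big[V_v(p^v)-\sum_{e\ni v}w_eG(q_e)\Big].$$
Fix any edge $e$. Let $e(v)$ be the edge at $v$ leading toward $e$, and let $a_v$ be the mass of that branch. Counting the occurrences of each edge gives
$$\Phi(\pi)=w_eG(q_e)+\sum_v\big[V_v(p^v)-w_{e(v)}G(a_v)\big].\tag{18}$$

**Lemma 4.** *(a) A sample from any node increases $\Phi$ by at most $1$ in conditional expectation.*

*(b) Let $\pi_0$ be uniform. There is a constant $C$, depending on $M$ and $\mathbf D$, such that every $\pi$ with full support and largest entry $x$ satisfies*
$$\Phi(\pi)\ge\Phi(\pi_0)+\Psi+w_0G(x)-C(1-x).$$

*Proof:* (a) Finite divergences ensure that posteriors keep full support. Use (18) with the sampled edge $e$. At each $v$, the two branches leading away from $e$ are multiplied by the same likelihood factor. Thus $p^v$ makes a martingale step along a line through the corner corresponding to $e(v)$. By Lemma 3(a), no bracket in (18) increases in expectation.

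Let $q$ be the mass of the sampled node. Then $G(q)$ is the posterior mean of $\pm\operatorname{logit}q$, with the plus sign when the node contains the target. A sample adds $\ln(g_l/f_l)$ to $\operatorname{logit}q$. The expected increase of $G(q)$ is therefore
$$qD(g_l\|f_l)+(1-q)D(f_l\|g_l)\le1/w_l.\tag{19}$$

(b) First use (18) at $\pi_0$ with the top edge. Since $2^l/M\le s_l$, equality holds in Lemma 3(b) at every vertex. By (14),
$$\Phi(\pi_0)=-\sum_{l=1}^{n-1}w_l\big[(2^{n-l}-1)F(1-s_l)+F(s_l)\big].$$

Next use (18) at $\pi$ with the edge of a most likely leaf. Then $a_v\ge x\ge1/M$. Let $a_v^*$ be the corresponding coordinate of $p^*$. Each bracket is at least $-w_{e(v)}F(a_v^*)-C'(1-x)$ for some constant $C'$. If $a_v\ge a_v^*$, this follows from Lemma 3(b) and (14). Otherwise it follows because $V_v\ge0$, $G$ is bounded on $[1/M,a_v^*]$, and $1-x\ge1-a_v^*$.

Each level contains one ancestor of the leaf, so
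$$-\sum_vw_{e(v)}F(a_v^*)=-\sum_{l=1}^{n-1}\big[(2^{n-l}-1)w_lF(1-s_l)+w_{l-1}F(s_l/2)\big]=\Phi(\pi_0)+\Psi,\tag{20}$$
where the last step uses (17). ∎

### 3. Completing the proof

Lemma 4(b) shows that $\Phi$ is bounded below. Stop the inequality in Lemma 4(a), and apply Fatou's lemma and then Jensen's inequality. Every strategy with error at most $\varepsilon'<\frac12$ has expected cost at least
$$\Psi+w_0G(\varepsilon')-C\varepsilon'.\tag{21}$$

It remains to remove $C$. Allow an auxiliary experiment that reports whether a chosen leaf is the target, with error probability $\varepsilon$. Both of its divergences equal $G(\varepsilon)$. Charge $w_0G(\varepsilon)$ for it, and $1$ for an ordinary sample. By the proof of Lemma 4(a), (21) still holds.

Take any strategy with $P_e\le\varepsilon$ and $Q<\infty$. By adding deliberate errors and applying a random automorphism of the tree, we may assume that its error is exactly $\varepsilon$ and its mean sample size is $Q$ for every target.

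Fix an integer $J\ge2$ and proceed in rounds. In each round, run the strategy afresh and set a counter to $1$. Apply the auxiliary experiment repeatedly to the declared leaf, adding $1$ for a positive report and subtracting $1$ otherwise. Accept the leaf when the counter reaches $J$. Begin a new round when it reaches $0$.

Given the counter's history in a round, ending at $k$, the candidate is correct with probability $\gamma_k$, where $\operatorname{logit}\gamma_k=k\ln\frac{1-\varepsilon}\varepsilon$. These probabilities form a martingale starting at $1-\varepsilon$. Hence a round accepts with probability $\nu=(1-2\varepsilon)/(2\gamma_J-1)$. By the identity in (19), its expected auxiliary cost is $w_0[\nu G(\gamma_J)-G(\varepsilon)]$.

The whole procedure has error $1-\gamma_J$ and expected cost
$$\frac{Q-w_0G(\varepsilon)}\nu+w_0G(\gamma_J).$$
Comparison with (21) gives $Q-w_0G(\varepsilon)\ge\nu\,[\Psi-C(1-\gamma_J)]$. Letting $J\to\infty$ proves (7). The bound on $R^*$ follows from (13). ∎

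## Appendix D: Proof of Theorem 3

(a) Run the walk on the statistics in the definition of weakness, with $\mathbf d=\mathbf D$ and $\Delta=\sqrt\eta$. By Lemma 1(b), the edges above level $l_i$ have price
$$\frac{e^\eta(1+2\sqrt\eta)^2}{(1-\eta)D_{l_i}}.$$
Apply Lemma 2 and sum (4). The integral over $[\frac12,x_r]$ equals $F(x_r)/D_0$, which is at most $(\ln(1/\varepsilon)+2)/D_0$.

(b) Theorem 2 gives the lower bound. For the upper bound, fix $\eta$ and choose $L$ so that all levels above $L$ are $\eta$-weak. Use $\varepsilon=c$, $\Delta=\sqrt\eta$, and the profile
$$d_0=D_0/2,\qquad d_l=0\quad(1\le l\le L),\qquad d_l=D_l\quad(l>L).$$
Use the weak statistics above level $L$ and the original samples at the leaves.

For $x\ge1/M$, the maximum in (3) may be taken over all $l\ge0$, so the envelopes do not depend on $M$. Let $S=\sup_l2^lD_l$. As $x\downarrow0$, both $j_{\mathbf d}$ and $j_{\mathbf D}$ tend to $S$, and they eventually coincide if $S=\infty$. Their ratio thus tends to one. Weakness implies $D_l\to0$, so $\Psi\to\infty$. Consequently $\Psi(\mathbf d)\sim\Psi$ and $c\to0$.

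Since $d_0<S$, level $0$ is not a maximizer for small $x$. Hence $a_r$ is bounded below independently of $M$. By (10) and the argument in (a),
$$Q\le\big(1+O(\sqrt\eta)\big)\Psi(\mathbf d)+T(\ln\tfrac1c)+O_\eta(1).$$
Now use $R\le c+cQ$ and $T(z)\sim z/D_*$, and let $\eta\to0$ sufficiently slowly. ∎

**The examples.** Suppose that $r_l=D_{l-1}/D_l$ tends to $r\in[1,2)$. The lines of levels $l-1$ and $l$ cross at $x=2^{-l}s_l$, where $s_l=(4-2r_l)/(4-r_l)$. These points eventually decrease, and $2^lD_l\to\infty$. For large $l$, level $l$ is therefore the maximizer between consecutive crossings. It contributes $[F(s_l)-F(s_{l+1}/2)]/D_l$ to $\Psi$, with the last interval truncated at $x=1/M$.

In the Bernoulli models, $D_l\sim2(1-2\mu_l)^2$. Summing with $r=1$ and with $r=\alpha^2$ gives the first two formulas. In the Poisson model, $D_*=D_0$, and $2^lD_l$ is bounded by and converges to $S=\theta^2/(2\lambda)$. Hence $\Psi\sim M/S$.

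## Appendix E: Proof of Theorem 4

The error bound follows from the stopping rule. Build $\Phi$ as in Appendix C, with all weights equal to $1$. Then $p^*=(\frac13,\frac13,\frac13)$, the region $A_i$ is the set where $p_i$ is largest, and the quantity in (17) is $\kappa(n-1)$.

For $\beta\ge\frac12$ we have $a_0=\beta/(1+\beta)$. By symmetry, for all $\beta$,
$$0\le\psi(\beta)\le\int_{1/2}^1(1-u)\psi''(u)\,du=\int_{1/2}^1\frac{(1+u)^2}{u^2}\,du=\kappa.\tag{22}$$

**The loss in one step.** Let $e$ be the edge sampled by hiePM. At every vertex, the branch toward $e$ has the largest mass, since otherwise the edge of a heavier branch would split the posterior more evenly than $e$.

Label that branch $1$, and order the other two so that $\beta\ge\frac12$. The sample leaves $\beta$ fixed and changes $\operatorname{logit}a$ by at most $\eta$, starting from $a\ge a_0$. By (16), the bracket $b(a)=V-G(a)$ agrees with an affine function $\bar b(a)$ for $a\ge a_0$.

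For $a<a_0$, the point lies in $A_2$. Put $\bar p=\min(p_2,\frac12)$, so that $\bar p\ge a_0$. In the version of (15) for $A_2$, the boundary value of $p_2$ is at most $\bar p$. Both coefficients in that formula are therefore at least $1/(\bar p(1-\bar p))$. Also
$$\bar p(1-\bar p)\le p_2(1-a_0)=a_0(1-a).$$
It follows that $\mathcal Q\ge\mathcal I/(a_0(1-a))$, and hence $-b''(a)\le(1-a/a_0)G''(a)$.

Suppose that the step ends at $a'<a_0$. Let $y=\operatorname{logit}a_0-\operatorname{logit}a'$, so that $y\le\eta$. Substituting $u=\operatorname{logit}a_0-\operatorname{logit}a$ gives
$$\begin{aligned}\bar b(a')-b(a')&\le\int_{a'}^{a_0}(a-a')\Big(1-\frac a{a_0}\Big)G''(a)\,da\\&=(1-a')\int_0^y(1-e^{-u})(1-e^{u-y})\,du=\chi(y)\,\frac{a_0-a'}{a_0}.\end{aligned}$$
At the new point, $\max_ip_i-a'=\beta(a_0-a')/a_0$, and $\beta\ge\frac12$. Thus at every possible endpoint of the step,
$$b(a)+2\chi(\eta)\max_ip_i\ge\bar b(a)+2\chi(\eta)\,a .$$
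Equality holds at the starting point, and the right side is affine in $a$. So the left side does not decrease in expectation. By (18) and the identity in (19),
$$\tilde\Phi=\Phi+2\chi(\eta)\sum_v\max_ip_i^v$$
increases by at least $d$ per sample in conditional expectation.

**The total gain.** Up to and including the stopping time $\tau$, every leaf has log-odds at most $z=\ln\frac{1-\varepsilon}\varepsilon+\eta$. Either some node has mass in $[\frac13,\frac23]$, or some leaf has mass above $\frac23$. Hence $G(q_e)$ stays bounded for the most balanced edge $e$. By (16), (18) and (22), so does $\tilde\Phi$. Optional stopping now gives $Q<\infty$ and
$$dQ\le\mathbb E\tilde\Phi(\pi_\tau)-\tilde\Phi(\pi_0).$$

At time $\tau$, use (18) with the edge of the declared leaf, whose mass exceeds $\frac12$. By (14), (16) and (22), each bracket equals
$$-F(\tfrac13)-(1-a)\kappa+(1-a)\psi(\beta)\le-F(\tfrac13).$$
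Equation (20) then gives $\Phi(\pi_\tau)-\Phi(\pi_0)\le\kappa(n-1)+z$. Initially,
$$\sum_v\big(1-\max_ip^v_i\big)=\sum_{l=1}^{n-1}2^{n-l}\,\frac{2^l}M=n-1,$$
so the added term in $\tilde\Phi$ gains at most $2\chi(\eta)(n-1)$. This proves the bound on $Q$.

For a binary symmetric channel with crossover probability $p<\frac12$, take $\eta=\ln\frac{1-p}p$. Then $d=D=\eta\tanh(\eta/2)$, and $\chi(\eta)-D=2\eta/\sinh\eta-2\le0$. Taking $\varepsilon=c$ gives the upper bound in (9). Theorem 2 and (8) give the lower bound. ∎
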